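\documentclass[12pt]{amsart}

\usepackage{amssymb, amsfonts, amsmath, amsthm}
\usepackage{hyperref, enumerate}
\usepackage[all]{xy}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}

\theoremstyle{definition}
\newtheorem{pg}[subsection]{}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
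\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\cn}{\mathrm{cn}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\SSet}{\widehat{\mathcal{S}}}

\title[Azumaya Algebras on Spectral Algebraic Stacks]{A Short Construction of Azumaya Algebras on Spectral Algebraic Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chough's theorem that every extended Brauer class on a quasi-geometric spectral algebraic stack with a quasi-finite presentation comes from an Azumaya algebra. The geometry reduces to one elementary fact about ordinary schemes: the open subschemes of a separated quasi-finite flat cover which are finite over the base form a quasi-compact \'etale space. Its components of fixed degree allow us to build a compact generator in a single induction. The proof uses no representability theorem for Hilbert functors, no cotangent complex, no flat descent of linear $\infty$-categories, and no smooth atlas.
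\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\begin{pg}
Grothendieck asked which classes in $\mathrm{H}^2_{\et}(X,\mathbb{G}_m)$ come from Azumaya algebras. To\"en showed that on a quasi-compact quasi-separated derived scheme all of them do, once Azumaya algebras are allowed to be complexes \cite[5.1]{Toen}: the derived category of twisted sheaves has a compact generator, and one takes its endomorphisms. Under the same finiteness conditions, this was extended to spectral schemes by Antieau--Gepner \cite[7.2]{AG} and to spectral algebraic spaces by Lurie \cite[11.5.3.10]{SAG}. Hall--Rydh treated ordinary algebraic stacks with quasi-finite separated diagonal, as well as spectral Deligne--Mumford stacks with quasi-affine diagonal \cite[9.3, 9.4]{HR17}. Chough then proved a theorem on spectral algebraic stacks which contains these results \cite[1.2]{Chough}. We give a short proof of that theorem, in the following form:
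\end{pg}

\begin{theorem}\label{main}
Let $X:\CAlg^{\cn}\to\SSet$ be a functor which has quasi-affine diagonal and a quasi-finite presentation. For every $u\in\Br^\dagger(X)$, there is an Azumaya algebra $\calA$ on $X$ with $[\calA]=u$.
\end{theorem}

\begin{remark}
A \emph{quasi-finite presentation} is a morphism $f:\Spec A\to X$ which is flat, surjective, locally quasi-finite, and locally almost of finite presentation. The extended Brauer group $\Br^\dagger(X)$ is recalled in \ref{brauer}. Chough assumes that $X$ is a \emph{quasi-geometric spectral algebraic stack}, which means that in addition $X$ is an fpqc sheaf and receives a fiber smooth surjection from an affine. We use neither of these two conditions.
\end{remark}

\begin{pg}
Like the earlier results, \ref{main} is deduced from a statement about compact generators. It concerns the $\infty$-category $\QCoh(X;\calC)$ of global sections of a stable quasi-coherent stack $\calC$ (see \ref{sections}):
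\end{pg}

\begin{theorem}\label{generation}
Let $X$ be as in \emph{\ref{main}}, with quasi-finite presentation $f:\Spec A\to X$, and let $\calC$ be a stable quasi-coherent stack on $X$. If the $A$-linear $\infty$-category $\calC_f$ has a family of compact generators indexed by a small set $I$, then so does $\QCoh(X;\calC)$.
\end{theorem}

\begin{remark}
Only the case where $I$ has one element is needed for \ref{main}. The general case costs nothing more, and it recovers Chough's theorem on twisted compact generation \cite[1.10]{Chough}; see \ref{supports}.
\end{remark}

\begin{pg}\label{comparison}
The difficulty in \ref{generation} is that $f$ need not be finite, so that compact objects cannot be pushed forward along it. One has to find \'etale neighborhoods over which a finite part of $f$ splits off. The only earlier proof of \ref{main} for spectral algebraic stacks that we know is the one in \cite{Chough}, which adapts the d\'evissage of \cite{Rydh, HR18} and obtains these neighborhoods in four steps:
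\begin{enumerate}[(1)]
\item It develops underlying topological spaces and reduced closed substacks for spectral stacks \cite[\S 3]{Chough}.
\item It proves that the spectral Hilbert functor is representable, by computing its cotangent complex and combining Lurie's representability criterion with Artin's theorem on the ordinary Hilbert functor \cite[4.9]{Chough}.
\item It extracts a Nisnevich covering by choosing, and then shrinking, a quasi-compact open subset of the \'etale part of the Hilbert functor \cite[4.12]{Chough}.
\item It refines this covering to a sequence of excision squares \cite[4.7]{Chough}.
\end{enumerate}

We replace these steps by \ref{classical} and \ref{geometry}. Let $W$ be the functor of \emph{open} subschemes of the presentation which are finite over the base. Since $W\to X$ only sees underlying ordinary schemes, its study involves no spectral deformation theory. The \'etale-local structure of quasi-finite morphisms provides charts for it directly, and shows that all of $W$ is quasi-compact over $X$. Nothing then has to be chosen or refined. Over a point where $f$ has degree exactly $d$, the only open subscheme of degree $d$ is the whole fiber, so the degree $d$ part $W_d$ is already the required neighborhood of the locus of such points.

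The categorical part also becomes shorter. Every morphism along which we push forward is quasi-affine, so \'etale descent over an affine base suffices. Moreover, the induction preserves the number of generators, so there is no need to return to a smooth atlas to extract a single one.
\end{pg}

\begin{remark}
The overall plan, which is to descend along finite flat maps and to glue along \'etale neighborhoods, is that of Hall--Rydh \cite{HR17} and Chough, and we claim no novelty for it. The gluing argument at the end of Section \ref{Sec: generators} goes back to Thomason, Neeman \cite{Neeman}, and Bondal--Van den Bergh \cite{BvdB}; twisted versions appear in \cite{Toen, DAGXI, AG} and \cite[5.33]{Chough}. The left adjoint of a finite flat pullback is used in the same way in \cite[5.28]{Chough}.

The functor $W$ occurs as a subfunctor of the Hilbert functor in \cite[4.1]{HR18} and \cite[4.10]{Chough}, following Keel--Mori \cite{KM} and Rydh \cite{Rydh}, and the filtration by fiber degree occurs in \cite[4.12]{Chough}. When $f$ is \'etale, $W_d$ is the space of unordered $d$-tuples of distinct points in a fiber, whose use as an \'etale neighborhood is due to Raynaud--Gruson \cite[\S 5.7]{RG} and Rydh \cite{Rydh}. As an \'etale sheaf, $W$ is $f_!(\mathbb{Z}/2)$, so \ref{classical} is a form of the classical constructibility of that sheaf. Our contribution is the observation that this elementary lemma can take the place of (1)--(4).
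\end{remark}

\subsection{Outline of the paper}
Section \ref{Sec: finite} constructs the neighborhoods $W_d$. Section \ref{Sec: generators} uses them to prove \ref{generation}, and Section \ref{Sec: Azumaya} deduces \ref{main}. The standard results that we quote are stated where they are needed. No result of \cite{Chough}, \cite{HR17}, \cite{HR18}, or \cite{Rydh} enters the proofs.

\subsection{Conventions}
We use the language of \cite{SAG}. The letters $A$, $B$, and $B'$ denote connective $\bbE_\infty$-rings. A morphism of functors $\CAlg^{\cn}\to\SSet$ is called quasi-affine, \'etale, and so on, if each of its base changes to an affine is a morphism of spectral Deligne--Mumford stacks with that property. A \emph{geometric point} is a point with values in an algebraically closed field. We write $\map$ for mapping spectra.

From now on, $X$ is as in \ref{main} and $f:U=\Spec A\to X$ is a fixed quasi-finite presentation. Because the diagonal of $X$ is quasi-affine, so is every morphism $\Spec B\to X$.

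\section{Finite Open Subschemes}\label{Sec: finite}

This section contains all of the geometry. We attach to $f$ a finite filtration of $X$ by open subfunctors, together with an \'etale neighborhood of each stratum.

\begin{pg}\label{setup}
We start with ordinary schemes. Let $T$ be an affine scheme, and let $Y\to T$ be a separated, quasi-finite, flat morphism of finite presentation. For a $T$-scheme $T'$, put
$$
H(T')=\{\text{open subschemes $S\subseteq Y_{T'}$ which are finite over $T'$}\}.
$$
Such an $S$ is closed in $Y_{T'}$ and finite locally free over $T'$, so its degree is a locally constant function on $T'$. We will use two standard facts.
\begin{enumerate}[(a)]
\item Every $t\in T$ has an affine \'etale neighborhood $(T',t')$ with a decomposition $Y_{T'}=Y_0\amalg Y_1\amalg\cdots\amalg Y_m$, such that $Y_1,\dots,Y_m$ are finite over $T'$ and the following condition holds at $t'$ \cite[Tag 04HF]{Stacks}:
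\begin{itemize}
\item[$(\ast)$] The geometric fiber of $Y_0$ is empty, and the geometric fiber of each of $Y_1,\dots,Y_m$ has exactly one point.
\end{itemize}
\item For a morphism of finite presentation to an affine scheme, the locus over which the geometric fiber has a given number of connected components is constructible \cite[9.7.9]{EGA}.
\end{enumerate}
\end{pg}

\begin{lemma}\label{classical}
The functor $H$ is a quasi-compact separated algebraic space, \'etale over $T$.
\end{lemma}
\begin{proof}
Open subschemes and finiteness descend, so $H$ is an fppf sheaf. The symmetric difference of $S,S'\in H(T')$ again belongs to $H(T')$, and $S$ agrees with $S'$ exactly over the locus where this difference has degree $0$. The diagonal $H\to H\times_TH$ is therefore an open and closed immersion. In particular, for any two schemes $T'$ and $T''$ over $H$, the fiber product $T'\times_HT''$ is open in $T'\times_TT''$. Hence $T'\to H$ is representable and \'etale whenever $T'$ is \'etale over $T$. It remains to find finitely many such maps, with $T'$ affine, which are jointly surjective on geometric points.

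Given $t\in T$, choose $T'$ and $Y_0,\dots,Y_m$ as in (a). By (b), the set $E\subseteq T'$ where $(\ast)$ holds is constructible. Its image $E_t\subseteq T$ contains $t$, and is constructible by Chevalley's theorem. The $2^m$ unions of the subschemes $Y_1,\dots,Y_m$ define $2^m$ maps $T'\to H$. Every geometric point of $H$ over $E_t$ lifts along one of them: the underlying point of $T$ lifts to $E$, and there $(\ast)$ says that each open subscheme of the fiber is such a union. Since $T$ is compact in the constructible topology, finitely many of the sets $E_t$ cover it.
\end{proof}

\begin{definition}\label{W}
For $\eta\in X(B)$, write $U_\eta=U\times_X\Spec B$. Let $W(B)$ be the space of pairs $(\eta,S)$, where $\eta\in X(B)$ and $S\subseteq U_\eta$ is an open subscheme whose underlying ordinary scheme is finite over $\Spec\pi_0B$. Let $W_d\subseteq W$ be the subfunctor on which $S$ has constant degree $d$, and let $S_d\subseteq W_d\times_XU$ be the tautological open subfunctor. We obtain a commutative square
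$$
\xymatrix{S_d\ar[r]^-{r}\ar[d]_-{q} & U\ar[d]^-{f}\\ W_d\ar[r]^-{p} & X.}
$$
For a geometric point $x\in X(k)$, the fiber $U_x$ is an ordinary finite $k$-scheme; let $n(x)$ be its degree. Let $X_d\subseteq X$ be the subfunctor of those $\eta\in X(B)$ such that $n\geq d$ at every geometric point of $\Spec B$.
\end{definition}

\begin{example}
Suppose that $X$ is a scheme and $U$ is the disjoint union of the members of a finite affine open cover. Then $W_d$ is the disjoint union of the $d$-fold intersections, and $X_d$ is the set of points which are covered at least $d$ times.
\end{example}

\begin{pg}\label{spectral facts}
Three general facts let us pass from \ref{classical} to the spectral setting. First, $B$ and $\pi_0B$ have the same small \'etale site \cite[7.5.0.6]{HA}. Thus an \'etale algebraic space $H$ over $\pi_0B$ underlies a unique \'etale spectral algebraic space over $B$, whose functor of points is $B'\mapsto H(\Spec\pi_0B')$. Second, a quasi-compact separated \'etale morphism is quasi-affine, by Zariski's main theorem \cite[3.3.0.2]{SAG}. Third, a spectral scheme is affine if its underlying ordinary scheme is \cite[1.4.7.3]{SAG}.
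\end{pg}

\begin{proposition}\label{geometry}
Let $d\geq1$.
\begin{enumerate}[$(i)$]
\item The morphisms $p$ and $r$ are quasi-affine and \'etale, and $q$ is finite locally free of degree $d$.
\item The inclusion $X_d\to X$ is a quasi-compact open immersion. We have $X_1=X$, and $X_d$ is empty for $d\gg0$.
\item The morphism $p$ factors through $X_d$, and each geometric point of $X_d$ outside $X_{d+1}$ has exactly one lift to $W_d$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $\eta\in X(B)$. Since $U_\eta$ is quasi-affine, the ordinary morphism underlying $U_\eta\to\Spec B$ satisfies the hypotheses of \ref{setup}; let $H$ be the associated functor. By definition, $W\times_X\Spec B$ is the functor $B'\mapsto H(\Spec\pi_0B')$ on $B$-algebras. It is therefore quasi-affine and \'etale over $\Spec B$, by \ref{classical} and \ref{spectral facts}. As the degree is locally constant, it is the disjoint union of the $W_e\times_X\Spec B$ for $e\geq0$, and only finitely many of these are nonempty. This proves the assertion about $p$. The morphism $r$ is an open and closed immersion followed by a base change of $p$. The morphism $q$ is flat, and is finite locally free of degree $d$ on underlying ordinary schemes, hence is itself finite locally free of degree $d$. This proves $(i)$.

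A lift of a geometric point $x$ to $W_e$ is an open subscheme of $U_x$ of degree $e$. There is none if $e>n(x)$, and exactly one if $e=n(x)$. This proves $(iii)$. It also shows that $X_d\times_X\Spec B$ is the union of the images of the $W_e\times_X\Spec B$ for $e\geq d$. This union is a quasi-compact open subset of $\Spec B$, and is empty for $d\gg0$. Finally, every geometric point of $X$ lifts to $U$. Hence $X_1=X$, and the case $\eta=f$ shows that $X_d$ is empty for $d\gg0$.
\end{proof}

\section{Twisted Compact Generators}\label{Sec: generators}

In this section we prove \ref{generation}. We transport the given generators from $U$ to each $W_d$, and then glue along the filtration of \ref{geometry}.

\begin{pg}\label{sections}
A \emph{stable quasi-coherent stack} $\calC$ on $X$ \cite[10.1.2.1]{SAG} consists of a presentable stable $B$-linear $\infty$-category $\calC_\eta$ for each $\eta\in X(B)$, with coherent equivalences $\calC_{\eta'}\simeq\LMod_{B'}(\calC_\eta)$ whenever $\eta'$ is the image of $\eta$ under a map $B\to B'$. Fix such a $\calC$. For any functor $Y$ over $X$, put
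$$
\calD(Y)=\QCoh(Y;\calC)=\lim_{\eta:\Spec B\to Y}\calC_\eta.
$$
This is a stable $\infty$-category with an action of $\QCoh(Y)$. It has small colimits, which are computed pointwise. A morphism $g:Y'\to Y$ over $X$ induces a colimit-preserving functor $g^\ast:\calD(Y)\to\calD(Y')$. Since $\calD$ takes colimits of functors to limits, we have
\begin{equation}\label{limit}
\calD(Y')\simeq\lim_{\Spec B\to Y}\calD(Y'\times_Y\Spec B).
\end{equation}
For every stable $B$-linear $\infty$-category $\calE$, the functor $B'\mapsto\LMod_{B'}(\calE)$ is an \'etale sheaf \cite[5.4]{DAGXI}. Thus, over an affine base, $\calD$ takes colimits of \'etale sheaves to limits.
\end{pg}

\begin{pg}\label{adjoint}
An object $G$ of a stable $\infty$-category with small colimits is \emph{compact} if $\map(G,-)$ takes values in small spectra and preserves small colimits. A small family $(G_i)$ \emph{generates} if the functors $\map(G_i,-)$ jointly detect zero objects. An $\infty$-category of this kind which has a family of compact generators is automatically presentable.

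Let $F$ be a functor between two such $\infty$-categories, with a right adjoint $F'$ which preserves small colimits. The equivalence $\map(FG,M)\simeq\map(G,F'M)$ shows that $F$ preserves compact objects. If $F'$ is also conservative, it shows that $F$ preserves families of compact generators.
\end{pg}

\begin{lemma}\label{quasi-affine}
Let $g:Y'\to Y$ be a quasi-affine morphism of functors over $X$.
\begin{enumerate}[$(i)$]
\item The functor $g^\ast$ has a right adjoint $g_\ast$ which is conservative, preserves small colimits, and commutes with base change in $Y$.
\item If $g$ is finite locally free of degree $d\geq1$, then $g^\ast$ is conservative and has a left adjoint $g_+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $Y=\Spec B$, and let $\Gamma$ be the $\bbE_\infty$-ring of global functions on $Y'$. Being quasi-affine, $Y'$ is covered by finitely many affine open subschemes $\Spec\Gamma[b_s^{-1}]$, with $b_s\in\pi_0\Gamma$. For a nonempty set $J$ of indices, let $\Gamma_J$ be obtained from $\Gamma$ by inverting the $b_s$ with $s\in J$. Zariski descent gives
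$$
\Gamma\simeq\lim_J\Gamma_J,\qquad\calD(Y')\simeq\lim_J\LMod_{\Gamma_J}(\calD(Y)).
$$
Finite limits commute with tensor products, so $M\mapsto(\Gamma_J\otimes_\Gamma M)_J$ and $(M_J)_J\mapsto\lim_JM_J$ are inverse equivalences between $\LMod_\Gamma(\calD(Y))$ and $\calD(Y')$. For the same reason, the formation of $\Gamma$ commutes with base change in $B$.

For general $Y$, the rings $\Gamma$ therefore form a commutative algebra $\calB$ in $\QCoh(Y)$, and \eqref{limit} gives an equivalence $\calD(Y')\simeq\LMod_{\calB}(\calD(Y))$ which is compatible with base change. It identifies $g^\ast$ with $\calB\otimes-$. The right adjoint is then the forgetful functor, which proves $(i)$.

In case $(ii)$, $\calB$ is locally free of rank $d$. Over any affine, the unit $\calO\to\calB$ is nonzero on each fiber and so has a retraction. Hence $\calB\otimes-$ is conservative. As $\calB$ is dualizable, this functor has the left adjoint $N\mapsto\calB^\vee\otimes_{\calB}N$.
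\end{proof}

\begin{pg}
Let $(G_i)_{i\in I}$ be a family of compact generators of $\calD(U)=\calC_f$, and fix $d\geq1$. For any functor $Y$ over $X$, write
$$
j:Y^\circ=Y\times_XX_{d+1}\longrightarrow Y,
$$
and let $\calD_0(Y)\subseteq\calD(Y)$ be the kernel of $j^\ast$. We keep the letters $p$, $q$, $r$ for the restrictions of these morphisms over $X_{d+1}$. By \ref{geometry}, $j$ is a quasi-compact open immersion. So \ref{quasi-affine} applies to it, and base change gives $j^\ast j_\ast\simeq\mathrm{id}$.
\end{pg}

\begin{lemma}\label{local generators}
The $\infty$-category $\calD(W_d)$ is compactly generated. Moreover, $\calD_0(W_d)$ is generated by a family $(K_i)_{i\in I}$ of its objects which are compact in $\calD(W_d)$.
\end{lemma}
\begin{proof}
We first find generators of $\calD_0(U)$. Choose $a_1,\dots,a_m\in\pi_0A$ whose common zero locus is the complement of $U^\circ$, and form the Koszul complex $L=\bigotimes_s\cofib(a_s:A\to A)$. The objects $L\otimes G_i$ are compact in $\calD(U)$ and lie in $\calD_0(U)$. Suppose that $M\in\calD_0(U)$ satisfies $\map(L\otimes G_i,M)\simeq0$ for all $i$. The $A$-module $N=\map(G_i,M)$ then satisfies $L^\vee\otimes N\simeq0$, and $N[a_s^{-1}]\simeq\map(G_i,M[a_s^{-1}])\simeq0$ for all $s$. A module on which $a_s$ acts invertibly, and whose localization at $a_s$ vanishes, is zero. Removing the tensor factors of $L^\vee$ one at a time, we get $N\simeq0$. Hence $M\simeq0$, and the $L\otimes G_i$ generate $\calD_0(U)$.

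By \ref{geometry}$(i)$ and \ref{quasi-affine}, the functor
$$
\Phi=r_\ast q^\ast:\calD(W_d)\to\calD(U)
$$
is conservative, preserves small colimits, and has the left adjoint $\Psi=q_+r^\ast$. By base change, $\Phi$ commutes with both $j^\ast$ and $j_\ast$. The first compatibility shows that $\Phi$ carries $\calD_0(W_d)$ into $\calD_0(U)$. The second shows, on passing to left adjoints, that $\Psi$ commutes with $j^\ast$, so that $\Psi$ carries $\calD_0(U)$ into $\calD_0(W_d)$. Now apply \ref{adjoint} to this adjunction and to its restriction. The $\Psi(G_i)$ are compact generators of $\calD(W_d)$, and we can take $K_i=\Psi(L\otimes G_i)$.
\end{proof}

\begin{lemma}\label{gluing}
The functors $j^\ast$ and $p^\ast$ induce an equivalence
$$
\calD(X_d)\simeq\calD(X_{d+1})\times_{\calD(W_d^\circ)}\calD(W_d).
$$
\end{lemma}
\begin{proof}
By \eqref{limit}, it is enough to prove this after pulling back the square
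$$
\xymatrix{W_d^\circ\ar[r]^-{j}\ar[d]_-{p} & W_d\ar[d]^-{p}\\ X_{d+1}\ar[r]^-{j} & X_d}
$$
along an arbitrary morphism $\Spec B\to X_d$. It then becomes a square of sheaves of sets on the small \'etale site of $B$. At a geometric point of $X_{d+1}$, both horizontal maps are bijective on stalks. At any other geometric point, both vertical maps are, by \ref{geometry}$(iii)$. The square is thus a pushout of sheaves of sets. Since $j$ is a monomorphism, it is also a pushout of sheaves of spaces, and the claim follows from \'etale descent (see \ref{sections}).
\end{proof}

\begin{pg}\label{Neeman}
The last ingredient is the Thomason--Neeman localization theorem \cite[2.1]{Neeman}, in the following form. Let $\calE$ be a compactly generated stable $\infty$-category, and let $F:\calE\to\calE'$ be an exact functor with a fully faithful right adjoint. Suppose that the kernel of $F$ is generated by a set of objects which are compact in $\calE$. Then for each compact $P\in\calE'$, there is a compact $Q\in\calE$ with $F(Q)\simeq P\oplus P[1]$.
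\end{pg}

\begin{proof}[Proof of \emph{\ref{generation}}]
We show by descending induction on $d\geq1$ that $\calD(X_d)$ has a family of compact generators indexed by $I$. By \ref{geometry}$(ii)$, this is trivial for $d\gg0$, and the case $d=1$ is the theorem.

Using \ref{gluing}, we write objects of $\calD(X_d)$ as pairs $(P,Q)$, where $P\in\calD(X_{d+1})$ and $Q\in\calD(W_d)$ come with an equivalence $p^\ast P\simeq j^\ast Q$. For $M\in\calD(X_d)$, we have
\begin{equation}\label{maps}
\map((P,Q),M)\simeq\map(P,j^\ast M)\times_{\map(j^\ast Q,\,j^\ast p^\ast M)}\map(Q,p^\ast M).
\end{equation}
Quasi-affine pullbacks preserve compact objects, by \ref{adjoint} and \ref{quasi-affine}. So if $P$ and $Q$ are compact, then all three terms on the right preserve colimits in $M$, and $(P,Q)$ is compact.

Let $(P_i)_{i\in I}$ be compact generators of $\calD(X_{d+1})$. Each $p^\ast P_i$ is compact, and \ref{local generators} allows us to apply \ref{Neeman} to $j^\ast:\calD(W_d)\to\calD(W_d^\circ)$. After replacing $P_i$ by $P_i\oplus P_i[1]$, we can therefore choose a compact $Q_i\in\calD(W_d)$ with $p^\ast P_i\simeq j^\ast Q_i$. With $K_i$ as in \ref{local generators}, we claim that the compact objects
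$$
(P_i,Q_i)\oplus(0,K_i),\qquad i\in I,
$$
generate $\calD(X_d)$.

Suppose that the mapping spectrum from each of them to $M$ vanishes. The second summands give $\map(K_i,p^\ast M)\simeq0$. The fiber $N$ of $p^\ast M\to j_\ast j^\ast p^\ast M$ then lies in $\calD_0(W_d)$ and satisfies $\map(K_i,N)\simeq0$ for all $i$, so $N\simeq0$. Consequently, $\map(Q_i,p^\ast M)\to\map(j^\ast Q_i,j^\ast p^\ast M)$ is an equivalence. By \eqref{maps}, the first summands now give $\map(P_i,j^\ast M)\simeq0$ for all $i$. Hence $j^\ast M\simeq0$, and $p^\ast M\simeq j_\ast p^\ast j^\ast M\simeq0$ as well. By \ref{gluing}, $M\simeq0$.
\end{proof}

\begin{remark}\label{supports}
Letting $I$ vary, we see that $\QCoh(X;\calC)$ is compactly generated whenever $\calC$ is, which is the twisted compact generation of \cite[1.10]{Chough}. Compact objects with prescribed support come from the case of one generator. Let $v:V\to X$ be a quasi-compact open immersion, and let $\calC_\eta\subseteq\Mod_B$ consist of the modules which vanish over $V$. A Koszul complex generates $\calC_f$, so the kernel of $v^\ast:\QCoh(X)\to\QCoh(V)$ has a compact generator $F$. It is compact in $\QCoh(X)$, because the right adjoint $M\mapsto\fib(M\to v_\ast v^\ast M)$ of the inclusion preserves colimits. At a geometric point $x\in X(k)$ outside $V$, the object $F_x$ generates $\calC_x=\Mod_k$ by \ref{adjoint} and \ref{quasi-affine}. So the support of $F$ is exactly the complement of $V$.
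\end{remark}

\section{Azumaya Algebras}\label{Sec: Azumaya}

It remains to pass from a compact generator to an Azumaya algebra. This is the Morita argument of \cite{Toen} and \cite[11.5.3.10]{SAG}.

\begin{pg}\label{brauer}
The compactly generated stable quasi-coherent stacks on $X$ are closed under the pointwise tensor product, and $\Br^\dagger(X)$ is the group of equivalence classes of invertible objects among them \cite[11.5.2.1]{SAG}. An $\bbE_1$-algebra $R$ over $B$ is \emph{Azumaya} if it is a compact generator of $\Mod_B$ and $R\otimes_BR^{\mathrm{rev}}\to\mathrm{End}_B(R)$ is an equivalence. An associative algebra $\calA$ in $\QCoh(X)$ is \emph{Azumaya} if each $\calA_\eta$ is, and then $[\calA]$ is the class of the stack $\eta\mapsto\RMod_{\calA_\eta}$ \cite[11.5.3.7, 11.5.3.9]{SAG}.

We need three facts about a compactly generated stable $B$-linear $\infty$-category $\calE$ over a single ring $B$.
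\begin{enumerate}[(a)]
\item If $\calE$ is invertible, then it has a compact generator \cite[11.5.2.5, 11.3.2.4]{SAG}.
\item If $G$ is a compact generator of $\calE$ with endomorphism algebra $R$, then $-\otimes_RG:\RMod_R\to\calE$ is an equivalence \cite[7.1.2.1]{HA}.
\item If $\calE\simeq\RMod_R$ is invertible, then $R$ is Azumaya over $B$ \cite[11.5.3.4]{SAG}.
\end{enumerate}
\end{pg}

\begin{proof}[Proof of \emph{\ref{main}}]
Let $\calC$ represent $u$, so that every $\calC_\eta$ is compactly generated and invertible. By (a), $\calC_f$ has a compact generator, and so by \ref{generation} the $\infty$-category $\calD(X)$ has a compact generator $G$. Every $\eta:\Spec B\to X$ is quasi-affine, so \ref{adjoint} and \ref{quasi-affine} show that $G_\eta$ is a compact generator of $\calC_\eta$.

The functor $\map(G_\eta,-):\calC_\eta\to\Mod_B$ preserves colimits, and hence commutes with tensoring by $B$-modules. If $\eta'$ is the image of $\eta$ under $B\to B'$ and $M\in\calD(X)$, it follows that
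$$
B'\otimes_B\map(G_\eta,M_\eta)\simeq\map(G_\eta,B'\otimes_BM_\eta)\simeq\map(G_{\eta'},M_{\eta'}).
$$
These functors therefore assemble into a right adjoint of $-\otimes G:\QCoh(X)\to\calD(X)$. Its value $\calA$ at $G$ is an endomorphism object of $G$, hence an associative algebra in $\QCoh(X)$ which acts on $G$ \cite[\S 4.7.1]{HA}, and $\calA_\eta$ is the endomorphism algebra of $G_\eta$. The functors
$$
-\otimes_{\calA_\eta}G_\eta:\RMod_{\calA_\eta}\to\calC_\eta
$$
form a morphism of quasi-coherent stacks, which is an equivalence by (b). By (c), each $\calA_\eta$ is Azumaya. Thus $\calA$ is an Azumaya algebra on $X$ with $[\calA]=u$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG}
Benjamin Antieau and David Gepner, \emph{Brauer groups and \'etale cohomology in derived algebraic geometry}, Geom. Topol. \textbf{18} (2014), no.~2, 1149--1244.

\bibitem{BvdB}
Alexei Bondal and Michel Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003), no.~1, 1--36.

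\bibitem{Chough}
Chang-Yeon Chough, \emph{Brauer spaces of spectral algebraic stacks}, arXiv:2002.07946, February 2020.

\bibitem{EGA}
Alexander Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique. IV. \'Etude locale des sch\'emas et des morphismes de sch\'emas. III}, Inst. Hautes \'Etudes Sci. Publ. Math. (1966), no.~28, 5--255.

\bibitem{HR17}
Jack Hall and David Rydh, \emph{Perfect complexes on algebraic stacks}, Compos. Math. \textbf{153} (2017), no.~11, 2318--2367.

\bibitem{HR18}
Jack Hall and David Rydh, \emph{Addendum to ``\'Etale d\'evissage, descent and pushouts of stacks''}, J. Algebra \textbf{498} (2018), 398--412.

\bibitem{KM}
Se\'an Keel and Shigefumi Mori, \emph{Quotients by groupoids}, Ann. of Math. (2) \textbf{145} (1997), no.~1, 193--213.

\bibitem{DAGXI}
Jacob Lurie, \emph{Derived algebraic geometry XI: Descent theorems}, September 2011, Preprint.

\bibitem{HA}
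Jacob Lurie, \emph{Higher algebra}, September 2017, Preprint.

\bibitem{SAG}
Jacob Lurie, \emph{Spectral algebraic geometry}, February 2018, Preprint.

\bibitem{Neeman}
Amnon Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability}, J. Amer. Math. Soc. \textbf{9} (1996), no.~1, 205--236.

\bibitem{RG}
Michel Raynaud and Laurent Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{Rydh}
David Rydh, \emph{\'Etale d\'evissage, descent and pushouts of stacks}, J. Algebra \textbf{331} (2011), 194--223.

\bibitem{Stacks}
The Stacks Project Authors, \emph{Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem{Toen}
Bertrand To\"en, \emph{Derived Azumaya algebras and generators for twisted derived categories}, Invent. Math. \textbf{189} (2012), no.~3, 581--652.

\end{thebibliography}

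\end{document}
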